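\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\na}{\nabla}
\renewcommand{\l}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbf E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\se}{\mathsf e}
\newcommand{\pf}{\noindent\textbf{Proof:} }

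\title[Stochastic electroconvection with an applied potential]{Invariant Measures and Exponential Mixing for Stochastic Electroconvection with an Applied Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the two-dimensional periodic electroconvection system with additive noise. Invariant measures were known to exist only when the applied potential vanishes, because a potential drives the undamped spatial mean of the velocity. We prove that they exist for every potential, and that the velocity has Gaussian tails uniformly in time. For smooth coefficients, we classify all invariant measures and prove exponential mixing when the noise acts on six modes of the charge alone, or on four modes of the velocity alone in the presence of a potential.
\end{abstract}
\maketitle

\section{Introduction}

The surface charge density $q$ and the velocity $u$ of a randomly forced conducting film are modeled on $\TT^2=[0,2\pi]^2$ by
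\be\label{sys}
\begin{cases}
dq+(u\cdot\na q+\l q)\,dt=\Delta\Phi\,dt+\tilde g\,dW,\\
du+(u\cdot\na u-\Delta u+\na p)\,dt=(-qRq-q\na\Phi+f)\,dt+g\,dW,\\
\na\cdot u=0.
\end{cases}
\ee
Here $\l=\sqrt{-\Delta}$, $R=\na\l^{-1}$, $\Phi$ is the applied potential, and $f$ is a body force. The noises are $\tilde g\,dW=\sum_{l=1}^n\tilde g_l\,dW_l$ and $g\,dW=\sum_{l=1}^n g_l\,dW_l$, with independent standard Brownian motions $W_l$. The coefficients do not depend on time, and we assume throughout that
\be\label{ass}
\Phi\in W^{2,4},\ \tilde g_l\in L^4,\ f\in L^2,\ g_l\in H^1\ \text{ have mean zero},\qquad \na\cdot f=\na\cdot g_l=0.
\ee
Integrals over $\TT^2$ are normalized to be averages. We split $u=m+v$, where $m=\int u\,dx$. The mean velocity obeys
\be\label{mean}
\dot m=-\int_{\TT^2}q\na\Phi\,dx\ \in\ S:=\operatorname{span}\{k\in\ZZ^2:\widehat\Phi(k)\ne0\}\subset\RR^2.
\ee
Its projection $b$ on $S^\perp$ is conserved. Its projection on $S$ is forced and feels no viscosity.

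The deterministic model was studied in \cite{CEIV,AI21}. In \cite{AI22}, Abdo and Ignatova constructed the Markov semigroup $P_t$ of \eqref{sys} on $L^4\times H^1$ and proved that it has an invariant measure if $\Phi=0$ and $\tilde g_l\in H^1$. The restriction $\Phi=0$ comes from \eqref{mean}: for other potentials, their bound on $\E\|u(t)\|_{L^2}^2$ grows exponentially. In \cite{AGI}, Abdo, Glatt-Holtz and Ignatova lowered the regularity of the noise and obtained uniqueness of the invariant measure when sufficiently many modes are forced. Their existence result also requires $\Phi=0$.

In this paper we remove that restriction. Under \eqref{ass} alone, we prove in Theorem \ref{T1} that
\be
\sup_{t\ge0}\E\exp\left\{\eta\left(\|q(t)\|_{L^2}^2+\|u(t)\|_{L^2}^2\right)\right\}<\infty
\ee
for some $\eta>0$, and that an invariant measure exists for each value of $b$. No smallness or nondegeneracy is needed. The mechanism is a drag: a film that moves quickly across the potential loses kinetic energy to Ohmic dissipation at a rate of order one. We extract this drag by averaging. The main obstacle is the set of resonant directions $k\cdot m=0$, $\widehat\Phi(k)\neq0$, which is in general dense.

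We then assume that the coefficients are smooth and that the noise contains either six specified modes of the charge or four specified modes of the velocity. In the second case we exclude $\Phi=\tilde g=0$, when the charge simply decays. In Theorem \ref{T2} we prove that there is exactly one invariant measure for each $b$, and that it attracts every solution with that value of $b$ exponentially fast. The forced modes do not depend on $\Phi$, on $f$, or on the size of the noise. Two further difficulties appear here. The stability estimate of \cite{AI22} contains the factor $\exp(C\int\|q\|_{L^4}^4dt)$, whose moments are not controlled by Gaussian bounds, and we replace it by one whose exponent is effectively quadratic. Also, when only the velocity is forced, the brackets that reach the charge depend on the solution. We handle them using the nonlocality of $\l$.

Mixing with a fixed small set of forced modes goes back to Hairer and Mattingly \cite{HM06,HM08} for the Navier-Stokes equations. The Boussinesq system forced through the temperature was treated in \cite{FGRT}. We use the quadratic variation argument of \cite{MP}, the saturation and scaling methods of \cite{AS,GHM}, and the weak Harris argument of \cite{HMS}. Coupling by means of a compact linearization and a control operator with dense range is due to Kuksin, Nersesyan and Shirikyan \cite{KNS} for bounded noise. It was developed for Brownian noise by Lian, Liu and Lu \cite{LLL} and by Liu and Lu \cite{LL}, whose scheme we follow in section \ref{S6}. The criterion in \cite{LL} asks for a Lyapunov function that loses a fixed fraction of its size in a fixed time. Since $|m|^2$ decreases only at a bounded rate, we give the argument in full.

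Section \ref{S2} contains the bounds that do not involve $m$. In section \ref{S3} we control $m$ and prove existence. Section \ref{S4} deals with regularity and stability, and section \ref{S5} with controllability. Uniqueness and mixing are proved in section \ref{S6}.

\section{Electroconvection Semigroup and Dissipative Bounds}\label{S2}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2$, and $z=(q,u)$. In the spaces
\[
\cH=H^{-\frac12}\times L^2,\qquad \cU=L^2\times H^1,\qquad \cV=L^4\times H^1,\qquad \cY=H^1\times H^2,
\]
charges have mean zero, and velocities are divergence-free with arbitrary mean. The inner product of $\cH$ is $\langle(q,u),(\rho,w)\rangle=(\l^{-1}q,\rho)+(u,w)$. We fix $b\in S^\perp$ and set
\[
\cV_b=\{z\in\cV:m\in b+S\}.
\]
The constants $c,C>0$ may depend on the coefficients and on $b$.

We recall the following from \cite{AI22}, and from \cite{AGI} for the regularity \eqref{ass}. For each $z_0\in\cV$, system \eqref{sys} has a unique adapted solution with paths in
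\be\label{class}
C([0,\infty);\cH)\cap L^\infty_{loc}([0,\infty);\cV)\cap L^2_{loc}([0,\infty);H^{\frac12}\times H^2).
\ee
Uniqueness in this class holds path by path, and It\^o's formula holds for $\|z\|_\cH^2$. The solutions define a Markov semigroup $P_t$ that preserves the bounded continuous functions on $(\cV,\|\cdot\|_\cH)$. By \eqref{mean}, $\cV_b$ is invariant.

For a constant $\kappa_0\ge1$, let
\[
Z_0=1+\|\l^{-\frac12}q\|^2+\|v\|^2+\kappa_0\|q\|^2,\qquad D=\|\l^{\frac12}q\|^2+\|\na v\|^2.
\]
We call a continuous functional $Z(q,v)\ge Z_0$ \emph{dissipative} on $\cV$ (or on $\cY$) if all solutions starting in that space satisfy
\be\label{diss}
dZ+c(Z+D)\,dt\le C\,dt+dM,\qquad d\langle M\rangle\le CZ\,dt,
\ee
with a continuous local martingale $M$. We then put
\[
\Gamma_T=\sup_{[0,T]}Z+\int_0^T(Z+D)\,dt.
\]
The symbol $\Xi$ stands for any nonnegative random variable with $\PP(\Xi>r)\le Ce^{-cr}$, where $c,C$ are independent of time and of the initial datum. We write $\Xi_T$ if they may depend on $T$.

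\begin{prop}\label{P1}
If $\kappa_0$ is large, then $Z_0$ is dissipative on $\cV$. Every dissipative $Z$ satisfies, for $t\ge0$ and $T\ge1$,
\begin{gather}
\E Z(t)\le e^{-ct}Z(0)+C,\qquad \E\int_0^t(Z+D)\,ds\le C(Z(0)+t),\label{Za}\\
Z(t)\le e^{-ct}Z(0)+\Xi,\label{Zb}\\
\Gamma_T\le CZ(0)+\Xi_T,\qquad Z(T)-Z(0)\le-c_1\Gamma_T+\Xi_T,\label{Zc}
\end{gather}
where $c,c_1,C>0$ do not depend on $t$ or $T$.
\end{prop}

\pf We subtract $d|m|^2=-2(q\na\Phi,m)dt$ from the It\^o formula for $\|z\|_\cH^2$. The cubic terms cancel, and $f,g_l$ have mean zero, so
\begin{align*}
&d\big(\|\l^{-\frac12}q\|^2+\|v\|^2\big)+2\big(\|q\|^2+\|\na v\|^2\big)dt\\
&\qquad=\big[2(f-q\na\Phi,v)-2(\l\Phi,q)+C\big]dt+2\big[(\l^{-1}\tilde g,q)+(g,v)\big]dW.
\end{align*}
The drift on the right is at most $\|\na v\|^2+C\|q\|^2+C$. Also,
\[
d\|q\|^2+\|\l^{\frac12}q\|^2dt\le C\,dt+2(\tilde g,q)dW.
\]
This follows by mollifying the charge equation: since $\na u\in L^2_tL^4$ and $q\in L^\infty_tL^4$, the transport commutator tends to zero in $L^1_tL^2$ \cite{DL}. Adding a large multiple of the second relation to the first gives \eqref{diss} for $Z_0$.

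The bounds \eqref{Za} follow from \eqref{diss} by localization. For the others we use
\[
\PP\Big(\sup_t\big(M_t-\tfrac a2\langle M\rangle_t\big)>r\Big)\le e^{-ar}.
\]
Applied to $M$, it gives $Z(t)+\frac c2\int_0^t(Z+D)\le Z(0)+Ct+\Xi$ for all $t$ at once, hence the bound on $\Gamma_T$. Next, fix $t$ and let $N_s=\int_0^se^{-c(t-r)/2}dM_r$. Then
\[
Z(t)\le e^{-ct/2}Z(0)+C+N_t-\frac c2\int_0^te^{-c(t-r)/2}Z\,dr,
\]
and the last integral is at least $\langle N\rangle_t/C$. This proves \eqref{Zb}. Adding a small multiple of the bound on $\Gamma_T$ to \eqref{Zb} completes the proof of \eqref{Zc}. \qed

\section{Existence of an Invariant Measure in the Presence of Potential}\label{S3}

When $|k\cdot m|$ is large, quantities with wave vector $k$ oscillate quickly.

\begin{prop}\label{P2}
Let $k\ne0$, and let $h$ be $\hat q(k)$ or a component of $\hat q(k-k')\hat v(k')$. Let $\lambda\ge1$, and let $a\in C^1_b(\RR^2)$ vanish where $|k\cdot m|\le\lambda$. If $Z_0(0)\le K$, then
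\[
\Big|\E\int_0^Ta(m)h\,dt\Big|\le C(k,k',K,T)\,\lambda^{-1}\|a\|_{C^1}.
\]
\end{prop}

\pf By \eqref{sys} and the product rule, $dh=-i(k\cdot m)h\,dt+h_1dt+h_2dW$, where $|h|+|h_2|\le CZ_0$ and $|h_1|\le CZ_0^{3/2}$. The function $\tilde a=ia/(k\cdot m)$ obeys $\|\tilde a\|_{C^1}\le C\lambda^{-1}\|a\|_{C^1}$, and
\[
d(\tilde ah)=ah\,dt+(\tilde ah_1+h\,\dot m\cdot\na\tilde a)\,dt+\tilde ah_2\,dW.
\]
We integrate and take expectations, using $|\dot m|\le C\|q\|$ and \eqref{Zc}. \qed

\medskip
The next proposition exhibits the drag. In it, $\Gamma_T$ refers to $Z_0$.

\begin{prop}\label{P3}
There are $\nu,C_*>0$ such that, for every $T\ge1$, some continuous function $U(q,m)$ has the following properties on $\cV_b$:
\begin{enumerate}
\item[(i)] $\big|U-\frac12|m|^2\big|\le C_T+C\|q\|$.
\item[(ii)] $|U(T)-U(0)|\le C_*\Gamma_T+\Xi_T$.
\item[(iii)] If $Z_0(0)\le K$ and $|m(0)|$ is large enough, depending on $K$ and $T$, then
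\[
\E\,[U(T)-U(0)]\le-\nu T+C_*Z_0(0).
\]
\end{enumerate}
\end{prop}

\pf If $\Phi=0$, then $m=b$, (iii) is vacuous, and we take $U=\frac12|m|^2$. Otherwise, list the lines through the origin that meet the support of $\widehat\Phi$, and let $e_1,e_2,\dots$ be unit vectors spanning them. Let $\Phi_j$ be the part of the Fourier series of $\Phi$ on the $j$-th line. The $\Phi_j$ have disjoint spectra, and $\na\Phi_j$ is parallel to $e_j$.

Fix a smooth even $\theta:\RR\to[0,1]$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For parameters $L,N\ge1$, set
\[
s_j=m\cdot e_j,\qquad\theta_j=\theta(s_j/L),\qquad\psi=\sum_j\theta_j\Phi_j,\qquad\chi(s)=\int_0^sr\big(1-\theta(r/L)\big)dr,
\]
and define
\be
U=\frac12|m|^2+(q,\psi)-\sum_{j\le N}\chi(s_j).
\ee
Property (i) is clear. Note that $|\chi'|\le2L$ and $m\cdot\na(\Phi-\psi)=\sum_j\chi'(s_j)\,e_j\cdot\na\Phi_j$. We test the charge equation with $\psi$, which is $C^1$ in time with values in $H^2$, and use \eqref{mean}. The terms that grow with $m$ cancel, and
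\be\label{dU}
dU=\Big[-\sum_j\theta_j\|\na\Phi_j\|^2+I_1+I_2+I_3+I_4\Big]dt+(\tilde g,\psi)\,dW,
\ee
where
\begin{align*}
I_1&=(q,v\cdot\na\psi-\l\psi),& I_2&=(q,\dot m\cdot\na_m\psi),\\
I_3&=-\sum_{j>N}\chi'(s_j)(q,e_j\cdot\na\Phi_j),& I_4&=\sum_{j\le N}\chi'(s_j)\big(q,e_j\cdot\na(\Phi-\Phi_j)\big).
\end{align*}
By orthogonality and the embedding $H^{1/2}\subset L^4$,
\be\label{Ib}
\begin{gathered}
|I_1|\le C(Z_0+D),\qquad|I_2|\le CL^{-1}Z_0,\\
|I_3|\le2L\|q\|\Big\|\sum_{j>N}\na\Phi_j\Big\|,\qquad|I_4|\le CLN\|q\|,
\end{gathered}
\ee
with $C$ independent of $L$ and $N$. In particular $|I_3|+|I_4|\le Z_0+CL^2N^2$. The martingale in \eqref{dU} has a bounded integrand. Thus (ii) holds with $C_*$ independent of $T$, however $L$ and $N$ are chosen in terms of $T$. We prove (iii) in three steps.

\emph{Choice of $L$.} Truncate $v$ and $\psi$ in $I_1$ to frequencies at most $n_0$. The error is at most $o(1)(Z_0+D)$ as $n_0\to\infty$, uniformly in $L$ and $m$. Indeed, the discarded part of $v$ has $L^4$ norm at most $Cn_0^{-1/2}\|\na v\|$, and $|\hat\psi(k)|\le|\widehat\Phi(k)|$. The truncated expression is a fixed finite linear combination of terms $\theta_jh$, with $h$ as in Proposition \ref{P2} and $k$ parallel to $e_j$. That proposition applies with $\lambda=L$. Taking first $n_0$ and then $L=L(T)$ large, we get
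\[
\E\int_0^T(I_1+I_2)\,dt\le1\qquad\text{whenever }Z_0(0)\le T.
\]
If $Z_0(0)>T$, then \eqref{Ib} and \eqref{Za} bound the same expectation by $CZ_0(0)$. Since $Z_0\geq1$, the latter bound holds in both cases.

\emph{Choice of $N$.} We take $N=N(T)$ such that $2LT\|\sum_{j>N}\na\Phi_j\|\le1$. Then $\E\int_0^T|I_3|\,dt\le CZ_0(0)$ by \eqref{Za}.

\emph{Large mean velocity.} Let $|m(0)|\to\infty$ with $Z_0(0)\le K$. The expectation of $\sup_{[0,T]}|m-m(0)|$ stays bounded. Hence the probability that $m$ visits a given compact set before time $T$ tends to zero, uniformly in the initial datum.

After truncating the Fourier series of $\Phi$, which causes a uniformly small error, $I_4$ is a finite linear combination of terms $\chi'(s_j)\hat q(k)$ with $k$ \emph{not} parallel to $e_j$. We write
\[
\chi'(s_j)=\chi'(s_j)\,\theta(k\cdot m/\lambda)+\chi'(s_j)\big(1-\theta(k\cdot m/\lambda)\big).
\]
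The first part contributes $O(\lambda^{-1})$ by Proposition \ref{P2}. The second part is supported in the intersection of two transversal strips, which is compact, so its contribution tends to zero. As $\lambda$ is arbitrary, $\E\int_0^TI_4\,dt\to0$.

Finally, the vectors $e_j$ with $j\le\dim S$ form a basis of $S$. If $m\in b+S$ is large, then $\theta_j=1$ for one of them. Therefore
\[
\E\int_0^T\sum_j\theta_j\|\na\Phi_j\|^2dt\ge\nu T-o(1),\qquad\nu=\min_{j\le\dim S}\|\na\Phi_j\|^2>0.
\]
Inserting these bounds in \eqref{dU} gives (iii). \qed

\medskip
A negative drift and increments with exponential tails yield exponential moments, as in \cite{Haj}.

\begin{prop}\label{P4}
Let $Z$ be dissipative on $\cV$ or on $\cY$. There exist $T\ge1$, $\delta,\eta_0\in(0,1)$, and a continuous functional $\cE$ with $c(|m|^2+Z)\le\cE\le C(|m|^2+Z)$, such that
\be\label{Lyap}
\E\exp\{\eta(\cE(T)+\delta\Gamma_T)\}\le\Big(1-\frac\eta4\Big)e^{\eta\cE(0)}+C
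\ee
for $0<\eta\le\eta_0$ and all initial data of that space that lie in $\cV_b$.
\end{prop}

\pf With the constants of Proposition \ref{P1}, choose $\kappa\ge1$ such that $\kappa c_1\ge C_*+1$ and $\kappa(1-e^{-c})\ge C_*$. Then choose $T\ge1$ with $\nu T\ge\kappa C+1$. Let $\cE=U+\kappa Z+C'$ with $C'$ large, and let $X=\cE(T)-\cE(0)$. By Propositions \ref{P1} and \ref{P3},
\be\label{Xb}
X\le-\Gamma_T+\Xi_T,\qquad|X|+\Gamma_T\le CZ(0)+\Xi_T.
\ee
Take $K\ge2\E\,\Xi_T+1$ for all initial data. Then take $\delta\le\frac12$ such that $\delta\E\Gamma_T\le\frac12$ whenever $Z(0)\le K$.

If $Z(0)>K$, then $X+\delta\Gamma_T\le Y:=\Xi_T-K/2$. If $Z(0)\le K$ and $|m(0)|$ is large, then $\E X\le-1$ by Proposition \ref{P3}(iii) and \eqref{Za}, and we put $Y=X+\delta\Gamma_T$. In both cases $\E Y\le-\frac12$, and $|Y|$ has a uniform exponential tail. Thus
\[
\E e^{\eta Y}\le1-\frac\eta2+C\eta^2\le1-\frac\eta4
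\]
for small $\eta$. In the remaining case $\cE(0)$ is bounded, and so is the left side of \eqref{Lyap}, by \eqref{Xb}. \qed

\begin{thm}\label{T1}
Assume \eqref{ass} and let $b\in S^\perp$. There are $\eta,c,C>0$ such that
\be\label{Gauss}
\E\,e^{\eta\|z(t)\|^2}\le C+Ce^{-ct}e^{C\|z_0\|^2}\qquad\text{for all }t\ge0,\ z_0\in\cV_b.
\ee
The semigroup $P_t$ has an invariant probability measure on $\cV_b$, and every such measure $\mu$ satisfies $\int e^{\eta\|z\|^2}d\mu\le C$.
\end{thm}

\pf We apply Proposition \ref{P4} with $Z=Z_0$, so that $\cE$ is comparable to $1+\|z\|^2$. Iterating \eqref{Lyap} gives \eqref{Gauss} at multiples of $T$. For $t\le T$, \eqref{mean} and \eqref{Zc} give $\|z(t)\|^2\le C\cE(0)+\Xi_T$. The Markov property then yields \eqref{Gauss} at all times, with a smaller $\eta$.

By \eqref{Gauss} and \eqref{Za}, $t^{-1}\int_0^t\E\|z\|_\cV^2\,ds$ is bounded for $t\ge1$. Closed balls of $\cV$ are compact in $\cH$. The time averages of the laws of $z$ are therefore tight in the metric space $(\cV_b,\|\cdot\|_\cH)$, which has the same Borel sets as $\cV_b$. Since $P_t$ is Feller on this space, any limit point is invariant by the Krylov-Bogoliubov argument.

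If $\mu$ is invariant, then $\int\min\{K,e^{\eta\|z\|^2}\}d\mu\le\int\min\{K,P_te^{\eta\|\cdot\|^2}\}d\mu$. We let $t\to\infty$ and then $K\to\infty$. \qed

\begin{rem}
The assumption that $f$ and $g_l$ have mean zero cannot simply be dropped. If one of their means has a nonzero projection on $S^\perp$, then the projection of $m$ on $S^\perp$ is a nonconstant process with stationary independent increments. In that case there is no invariant probability measure.
\end{rem}

\section{Regularity and Stability of Solutions}\label{S4}

From now on, $\Phi,f,\tilde g_l,g_l$ are smooth. Let $\Pi$ be the Leray projector, which preserves constants, and let $\sigma y=\sum_ly_l(\tilde g_l,g_l)$ for $y\in\RR^n$. For $z=(q,u)$ and $\zeta=(\rho,w)$, set
\begin{gather*}
\mathcal A\zeta=\big(\l\rho,\,-\Delta w+\Pi(\rho\na\Phi)\big),\qquad\cL_z\zeta=\mathcal A\zeta+2B(z,\zeta),\\
2B(z,\zeta)=\big(u\cdot\na\rho+w\cdot\na q,\ \Pi(u\cdot\na w+w\cdot\na u+qR\rho+\rho Rq)\big).
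\end{gather*}
Let $\Omega_T$ be the space of continuous paths $\xi:[0,T]\to\RR^n$ with $\xi(0)=0$, with the supremum norm and the Wiener measure $\PP$. System \eqref{sys} is the case $\xi=W$ of
\be\label{abs}
\partial_t(z-\sigma\xi)+\mathcal Az+B(z,z)=(\Delta\Phi,f).
\ee
We denote its solution by $z(t;z_0,\xi)$. The dual of $\cU$ for the pairing of $\cH$ is $\cU^*=H^{-1}\times H^{-1}$, and
\be\label{Bb}
\langle B(\zeta,\zeta),\zeta\rangle=0,\qquad\|B(z,\zeta)\|_{\cU^*}\le C(\|q\|_{L^4}+\|u\|_{L^\infty})\|\zeta\|_\cU.
\ee
We first exploit the classical fact that the electric force is the divergence of the Maxwell stress.

\begin{prop}\label{P5}
For $(q,u)\in\cY$, $(\rho,w)\in\cU$ and $2<p<\infty$,
\begin{align}
|(\rho R\rho,u)|&\le C_p\|\na u\|_{L^p}\|\l^{\frac1p-\frac12}\rho\|^2,\label{M1}\\
|(qR\rho+\rho Rq,w)|&\le C\|q\|_{L^8}\|\l^{-\frac12}\rho\|\,\|\l^{\frac34}w\|.\label{M2}
\end{align}
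\end{prop}

\pf By density we may assume that all functions are smooth. Let $\rho_s=e^{-s\l}\rho$. Then $\partial_s\rho_s=\na\cdot R\rho_s$ and $\partial_sR\rho_s=-\na\rho_s$, so
\[
\partial_s(\rho_sR\rho_s)=\na\cdot(R\rho_s\otimes R\rho_s)-\tfrac12\na(|R\rho_s|^2+\rho_s^2).
\]
For a bounded smooth family of divergence-free fields $w_s$, it follows that
\[
(\rho R\rho,w_0)=\int_0^\infty\big[(R\rho_s\otimes R\rho_s,\na w_s)-(\rho_sR\rho_s,\partial_sw_s)\big]ds.
\]
For \eqref{M1}, take $w_s=u$, and use $H^{1/p}\subset L^{2p/(p-1)}$ and $\int_0^\infty\|\l^a\rho_s\|^2ds=\frac12\|\l^{a-1/2}\rho\|^2$. For \eqref{M2}, polarize the identity and take $w_s=e^{-s\l}w$. Since $H^{1/4}\subset L^{8/3}$, the integrand is at most $C\|q\|_{L^8}\|\rho_s\|\|\l^{5/4}w_s\|$. We conclude by the Cauchy-Schwarz inequality in $s$. \qed

\medskip
We have $2\langle B(z,\zeta),\zeta\rangle=-(\rho R\rho,u)+(w\cdot\na u,w)+(\rho Rq,w)$, by the cancellation observed in \cite{AI22}. The first two terms are at most $C\|u\|_{H^2}\|\zeta\|_\cH\|\zeta\|_\cU$, by \eqref{M1} with $p=4$ and Ladyzhenskaya's inequality. The third is bounded both by $C\|q\|_{L^4}\|\rho\|\|w\|_{L^4}$ and by $\|Rq\|_{L^\infty}\|\rho\|\|w\|$. Hence
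\be\label{Gard}
\langle\cL_{z_1+z_2}\zeta,\zeta\rangle\ge\tfrac12\|\zeta\|_\cU^2-C\big(1+\|z_1\|_\cY^4+\|z_2\|_{H^3}^2\big)\|\zeta\|_\cH^2.
\ee

\begin{prop}\label{P6}
For $z_0\in\cV$ and $\xi\in\Omega_T$, equation \eqref{abs} has a unique solution on $[0,T]$ in the class \eqref{class}. It has the following properties:
\begin{enumerate}
\item[(i)] $\|z(T)\|_\cY\le C_T(1+\|z_0\|_\cH)^C\exp(C_T\|\xi\|_\infty^2)$.
\item[(ii)] If $z_0\in\cY$, then $z\in C([0,T];\cY)$ and $\partial_t(z-\sigma\xi)\in L^2(0,T;H^{1/2}\times H^1)$, with bounds depending only on $T$, $\|z_0\|_\cY$ and $\|\xi\|_\infty$.
\item[(iii)] $z-\sigma\xi\in C^1((0,T];H^s)$ for every $s$.
\end{enumerate}
\end{prop}

\pf Let $(\rho,w)=z-\sigma\xi$ and $\varpi=\operatorname{curl}w$. The estimates for (i) and (ii) hold uniformly when $-\eps\Delta\rho$ is added to the charge equation. They yield a solution by the Aubin-Lions lemma, and uniqueness was recalled in section \ref{S2}. Let $\mathsf C$ denote any quantity bounded as in (i).

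The pair $\zeta=(\rho,w)$ solves
\[
\partial_t\zeta+\cL_{\sigma\xi}\zeta+B(\zeta,\zeta)=(\Delta\Phi,f)-\mathcal A\sigma\xi-B(\sigma\xi,\sigma\xi).
\]
By \eqref{Bb} and \eqref{Gard},
\be\label{en}
\sup_{[0,T]}\|z\|_\cH^2+\int_0^T\|z\|_\cU^2\,dt\le\mathsf C.
\ee
Consequently,
\[
\partial_t\rho+u\cdot\na\rho+\l\rho=h_1,\qquad\partial_t\varpi+u\cdot\na\varpi-\Delta\varpi=-\operatorname{curl}(qRq+q\na\Phi)+h_2,
\]
where $\|h_1\|_{H^1}\le\mathsf C(1+\|u\|_{H^1})$ and $\|h_2\|\le\mathsf C$. Energy estimates give
\begin{align*}
\text{(a)}\quad&\tfrac d{dt}\|\rho\|^2+\|\l^{\frac12}\rho\|^2\le\|h_1\|^2,\\
\text{(b)}\quad&\tfrac d{dt}\|\rho\|_{L^4}\le\|h_1\|_{L^4},\\
\text{(c)}\quad&\tfrac d{dt}\|\varpi\|^2+\|\na\varpi\|^2\le\mathsf C(1+\|q\|_{L^4}^4),\\
\text{(d)}\quad&\tfrac d{dt}\|\na\rho\|^2+\|\l^{\frac32}\rho\|^2\le C\|\na u\|^2\|\Delta u\|^2\|\rho\|_{L^4}^2+C\|h_1\|_{H^1}^2,\\
\text{(e)}\quad&\tfrac d{dt}\|\na\varpi\|^2+\|\Delta\varpi\|^2\le C\|u\|_{L^4}^4\|\na\varpi\|^2+C(1+\|q\|_{L^4}^2)\|\l^{\frac32}q\|^2+\mathsf C.
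\end{align*}
In (d) we used, as in \cite{AI22}, the inequality $\|\na\rho\|_{L^{8/3}}\le C\|\rho\|_{L^4}^{1/4}\|\l^{3/2}\rho\|^{3/4}$ of \cite[Proposition 2]{AI21}. The time integral of each right side is controlled by \eqref{en} and the preceding lines. For $z_0\in\cY$, this bounds $\zeta$ in $L^\infty_t\cY\cap L^2_t(H^{3/2}\times H^3)$, and (ii) follows from the equation.

For (i), we discard a time interval of length $T/8$ at each line. We start (a), (b), (c) and (e) at a time when the differentiated quantity is at most $\mathsf C$. Such a time exists by the integral bound in \eqref{en}, (a), \eqref{en} and (c), respectively. We multiply (d) by $(t-t_0)^2$, where $t_0$ is its starting time, and use
\[
2(t-t_0)\|\na\rho\|^2\le\tfrac12(t-t_0)^2\|\l^{\frac32}\rho\|^2+2\|\l^{\frac12}\rho\|^2.
\]
All bounds are polynomial in $\mathsf C$, which proves (i).

For (iii), suppose that $z\in L^\infty_t(H^s\times H^{s+1})\cap L^2_t(H^{s+1/2}\times H^{s+2})$ locally in $(0,T]$. We know this for $s=1$. The commutator estimate
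\[
\|[\l^{s+\frac12},u\cdot\na]\rho\|\le C\|u\|_{H^{s+2}}\|\rho\|_{H^{s+1/2}}
\]
gives $\rho\in L^\infty_tH^{s+1/2}\cap L^2_tH^{s+1}$ locally. Since $H^{s+1/2}$ is an algebra, $\partial_tw-\Delta w\in L^2_tH^{s+1/2}$ locally. The hypothesis therefore holds with $s+\frac12$ in place of $s$, and (iii) follows by induction. \qed

\medskip
For $z\in C([0,T];\cY)$, let $J^z_{s,t}$ be the propagator of $\partial_t\zeta+\cL_z\zeta=0$ on $\cH$. By \eqref{Bb}, \eqref{Gard} and Lions' theorem, this equation is well posed in $L^2_t\cU\cap H^1_t\cU^*$, also with a source in $L^2_t\cU^*$. It preserves
\[
\cH_0=\Big\{(\rho,w)\in\cH:\int w\,dx\in S\Big\}.
\]
The operator $J^z_{0,T}$ is compact. Indeed, by the Aubin-Lions lemma, a sequence of solutions with bounded data has a subsequence that converges in $\cH$ at some time $t<T$, and hence at time $T$.

Let $z,z'$ solve \eqref{abs} with data $(z_0,\xi),(z_0',\xi')\in\cY\times\Omega_T$, and let $\bar z=\frac12(z+z')$. Then $B(z',z')-B(z,z)=2B(\bar z,z'-z)$. If $\xi'=\xi+\int_0^\cdot h$ with $h\in L^2(0,T;\RR^n)$, this gives the exact formula
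\be\label{secant}
z'(T)-z(T)=J^{\bar z}_{0,T}(z_0'-z_0)+\mathcal M^{\bar z}h,\qquad\mathcal M^{\bar z}h=\int_0^TJ^{\bar z}_{t,T}\,\sigma h(t)\,dt.
\ee
For general $\xi'$, the function $z'-z-\sigma(\xi'-\xi)$ solves the linear equation with source $-\cL_{\bar z}\sigma(\xi'-\xi)$. Thus, on bounded subsets of $\cY\times\Omega_T$,
\be\label{cont}
\sup_{[0,T]}\|z'-z\|_\cH\le C\big(\|z_0'-z_0\|_\cH+\|\xi'-\xi\|_\infty\big).
\ee
Interpolating with the bound in $\cY$, we also control $z'-z$ in $L^\infty_t(L^4\times L^\infty)$. In view of \eqref{Bb}, we conclude:
\begin{enumerate}
\item[(C)] For data in bounded subsets of $\cY\times\Omega_T$, with the metric of $\cH\times\Omega_T$, the operators $J^{\bar z}_{0,T}$ and $\mathcal M^{\bar z}$ are uniformly continuous functions of $(z_0,\xi,z_0',\xi')$ in operator norm.
\end{enumerate}

The next two propositions show that $\|J^z_{0,T}\|$ has a positive moment.

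\begin{prop}\label{P7}
Let $T\ge1$, $z\in C([0,T];\cY)$ and $A=1+\sup_{[0,T]}\|q\|_{L^8}$. Then
\[
\log\|J^z_{0,T}\|\le C\int_0^T\big(A^2+\|\na u\|_{L^{16}}^{8/7}+\|\na u\|^2\big)dt.
\]
\end{prop}

\pf Let $(\rho,w)$ solve the linear equation, and let $r=\|\l^{-1/2}\rho\|$. We estimate the two components separately. We have $\frac12\frac d{dt}r^2+\|\rho\|^2=(\rho R\rho,u)+(qw,R\rho)$. By \eqref{M1}, the first term is at most $C\|\na u\|_{L^{16}}r^{7/4}\|\rho\|^{1/4}$. The second is at most $CA\|w\|_{H^{1/4}}\|\rho\|$. Hence
\[
\tfrac d{dt}r^2\le C\|\na u\|_{L^{16}}^{8/7}r^2+CA^2\|w\|^{\frac32}\|w\|_{H^1}^{\frac12}.
\]
By \eqref{M2} and $|(\rho\na\Phi,w)|\le Cr\|w\|_{H^{1/2}}$,
\[
\tfrac d{dt}\|w\|^2+2\|\na w\|^2\le C\|\na u\|\|w\|\|w\|_{H^1}+C(A^{\frac34}r)(A\|w\|)^{\frac14}\|w\|_{H^1}^{\frac34}.
\]
We multiply the first inequality by the constant $A^{-1/2}$, add the second, and apply Young's inequality. For $X=A^{-1/2}r^2+\|w\|^2$, we obtain
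\[
\dot X\le C\big(A^2+\|\na u\|_{L^{16}}^{8/7}+\|\na u\|^2\big)X.
\]
Returning to the norm of $\cH$ costs a factor $A^{1/4}\le e^{TA^2}$. \qed

\begin{prop}\label{P8}
There is a dissipative functional $Z_1$ on $\cY$ such that
\[
c\big(\|q\|_{L^8}^2+\|\na u\|_{L^{16}}^{8/7}\big)\le Z_1\le C(1+\|z\|_\cY^2).
\]
\end{prop}

\pf It\^o's formula is justified below by Proposition \ref{P6}. Let $\omega=\operatorname{curl}u$, and set
\[
A=(1+\|q\|_{L^{32}}^{32})^{\frac1{32}},\qquad y=\|\omega\|_{L^{16}},\qquad\mathcal D=\|\na(|\omega|^7\omega)\|^2,\qquad G=y^{16}+A^{28}.
\]
Recall that $\l q(x)=\mathrm{p.v.}\int(q(x)-q(x'))\mathsf k(x-x')\,dx'$, where
\be\label{kernel}
\mathsf k(x)=c\sum_{j\in\ZZ^2}|x+2\pi j|^{-3}.
\ee
Since $\mathsf k$ is bounded below and $q$ has mean zero, symmetrization gives the Poincar\'e inequality $(q^{31},\l q)\ge c\|q\|_{L^{32}}^{32}$ of \cite{CGV}. It\^o's formula for $A^{32}$ and the concavity of $t^{7/8}$ yield
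\[
dA^{28}+cA^{28}dt\le CA^{27}dt+dM_1,\qquad d\langle M_1\rangle\le CA^{54}dt.
\]
In the vorticity equation we integrate the curl of the force by parts and use $\|qRq+q\na\Phi-f\|_{L^{16}}\le CA^2$. This gives
\[
dy^{16}+c\mathcal D\,dt\le CA^4y^{14}dt+dM_2,\qquad d\langle M_2\rangle\le Cy^{30}dt.
\]
We claim that
\be\label{Nash}
y^{16}\le C\mathcal D,\qquad y^8\le C\|\omega\|\mathcal D^{\frac7{16}}.
\ee
Let $\phi=|\omega|^7\omega$. As $\omega$ has mean zero,
\[
y^{16}\le\iint|\omega(x)-\omega(x')|^{16}\le C\iint|\phi(x)-\phi(x')|^2\le C\mathcal D.
\]
Ladyzhenskaya's inequality for $\phi$ now gives $\|\omega\|_{L^{32}}^{32}\le Cy^{16}\mathcal D$. Together with H\"older's inequality $y^{15}\le\|\omega\|\|\omega\|_{L^{32}}^{14}$, this proves \eqref{Nash}.

If $\|\omega\|\le A^{5/4}$, then \eqref{Nash} implies
\[
A^4y^{14}\le CA^{\frac{99}{16}}\mathcal D^{\frac{49}{64}}\le\eps\mathcal D+C_\eps A^{\frac{132}5}\le\eps\mathcal D+C_\eps A^{27}.
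\]
If $\|\omega\|>A^{5/4}$, then $A^4y^{14}\le\|\omega\|^2A^{3/2}y^{14}\le\|\omega\|^2G^{13/14}$. Altogether,
\[
dG+cG\,dt\le C\big(1+\|\omega\|^2G^{\frac{13}{14}}\big)dt+dM_3,\qquad d\langle M_3\rangle\le CG^{\frac{27}{14}}dt.
\]
By concavity, $X=G^{1/14}$ satisfies $dX+cX\,dt\le C(1+D)\,dt+dM_4$ with $d\langle M_4\rangle\le CX\,dt$. Hence $Z_1=X+\kappa Z_0$ is dissipative for large $\kappa$. The stated bounds follow from $\|\na u\|_{L^{16}}\le Cy$ and the Sobolev embedding. \qed

\section{Controllability by Degenerate Noise}\label{S5}

For $k\in\ZZ^2\setminus\{0\}$, let $\mathsf c_k=(e^{ik\cdot x},0)$ and $\mathsf v_k=(0,k^\perp e^{ik\cdot x})$. Let $E^q_k$ and $E^u_k$ be the planes spanned by the real and imaginary parts of $\mathsf c_k$ and $\mathsf v_k$, respectively. We call their elements \emph{pure modes}. From now on we assume one of the following conditions:
\begin{enumerate}
\item[(Q)] The range of $\sigma$ contains $E^q_k$ for $k=(1,0),(0,1),(1,1)$.
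\item[(U)] The range of $\sigma$ contains $E^u_k$ for $k=(1,0),(1,1)$, and $\Phi,\tilde g_1,\dots,\tilde g_n$ are not all zero.
\end{enumerate}
Every pure mode satisfies $B(\se,\se)=0$. If $j$ and $k$ are not parallel, then
\be\label{brackets}
\begin{gathered}
2B(\mathsf c_j,\mathsf v_k)=i(k^\perp\cdot j)\,\mathsf c_{j+k},\qquad
2B(\mathsf c_j,\mathsf c_k)=i(k^\perp\cdot j)\frac{|j|^{-1}-|k|^{-1}}{|j+k|^2}\,\mathsf v_{j+k},\\
2B(\mathsf v_j,\mathsf v_k)=i(k^\perp\cdot j)\frac{|j|^2-|k|^2}{|j+k|^2}\,\mathsf v_{j+k}.
\end{gathered}
\ee
We use the following fact about the lattice, as in \cite{HM06}.
\begin{enumerate}
\item[(L)] Let $\mathcal Z=-\mathcal Z$ contain $\mathcal Z_0=\{\pm(1,0),\pm(1,1)\}$. Suppose that $k+j\in\mathcal Z$ whenever $k\in\mathcal Z$ and $j\in\mathcal Z_0$ are not parallel and have different lengths. Then $\mathcal Z\supset\ZZ^2\setminus\{0\}$.
\end{enumerate}
Indeed, $\mathcal Z$ contains $(2,1)$, then $(3,2)$, and then every row $k_2\ge2$. Subtracting $(1,1)$ gives the row $k_2=1$, and then the positive horizontal axis. Symmetry gives the rest.

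\begin{prop}\label{P9}
Let $\cN$ be a real linear space containing the range of $\sigma$. Suppose that $B(\se',\se)\in\cN$ for all pure modes $\se'$ in the range of $\sigma$ and $\se\in\cN$. Then $\cN$ contains every $E^u_k$. Under (Q), it also contains every $E^q_k$.
\end{prop}

\pf Under (U), apply (L) and \eqref{brackets} to $\{k:E^u_k\subset\cN\}$. Under (Q), \eqref{brackets} produces $E^u_{(1,0)}$ from $E^q_{(1,1)}$ and $E^q_{(0,1)}$. It then produces $E^q_{(2,1)}$ from $E^q_{(1,1)}$ and $E^u_{(1,0)}$, and $E^u_{(1,1)}$ from $E^q_{(1,0)}$ and $E^q_{(2,1)}$. Now apply (L) to $\{k:E^q_k+E^u_k\subset\cN\}$. \qed

\medskip
Let $\Omega_T^*\subset\Omega_T$ be the set of paths whose quadratic covariations along dyadic partitions are $[\xi_l,\xi_{l'}]_t=\delta_{ll'}t$ for all $t$. It has full measure. Let $\xi\in\Omega_T^*$, and let $p(t,y)$ be a polynomial in $y\in\RR^n$ with absolutely continuous coefficients. The quadratic variation of $p(t,\xi(t))$ is $\int|\na_yp(t,\xi(t))|^2dt$. Thus, on any interval,
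\be\label{QV}
p(t,\xi(t))\equiv0\quad\Longrightarrow\quad\na_yp(t,\xi(t))\equiv0.
\ee

\begin{prop}\label{P10}
Let $z=z(\cdot\,;z_0,\xi)$ with $z_0\in\cY$ and $\xi\in\Omega_T^*$. Then the range of $\mathcal M^z$ is dense in $\cH_0$.
\end{prop}

\pf Let $\varphi_T\in\cH_0$ be orthogonal to the range, and let $\varphi(t)=(J^z_{t,T})^*\varphi_T$, with the adjoint taken in $\cH_0$. Then $\varphi\in C_t\cH_0\cap L^2_t\cU\cap H^1_t\cU^*$, and
\be\label{adj0}
\tfrac d{dt}\langle\varphi,\se\rangle=\langle\varphi,\cL_z\se\rangle\qquad\text{for smooth }\se\in\cH_0.
\ee

\emph{Step 1: constant directions.} Let $\cN$ be the space of smooth $\se\in\cH_0$ such that $\langle\varphi(t),\se\rangle\equiv0$. It contains the range of $\sigma$. For $\se\in\cN$, \eqref{adj0} gives
\[
\langle\varphi,\cL_{z-\sigma\xi}\,\se\rangle+2\langle\varphi,B(\sigma\xi,\se)\rangle\equiv0.
\]
By Proposition \ref{P6}(ii), $\cL_{z-\sigma\xi}\,\se\in L^2_t\cU\cap H^1_t\cU^*$, so the first term is absolutely continuous. So are the coefficients of $\xi$ in the second term. By \eqref{QV}, $B(\sigma y,\se)\in\cN$ for all $y$, and Proposition \ref{P9} applies.

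Hence $\varphi=(\l\phi,\beta)$, where $\phi$ has mean zero and $\beta(t)\in S$ is constant in space. Equation \eqref{adj0} becomes
\be\label{adj}
\partial_t\phi+u\cdot\na\phi=\l\phi+\beta\cdot\na\Phi,\qquad\dot\beta\cdot\int w\,dx=(\phi,w\cdot\na q)
\ee
for all smooth divergence-free $w$ with mean in $S$. It suffices to prove that $\phi\equiv0$. Then $\beta\cdot\na\Phi=0$, so $\beta\in S\cap S^\perp=\{0\}$. Under (Q), Proposition \ref{P9} already gives $\phi\equiv0$. We assume (U) for the rest of the proof.

\emph{Step 2: identities along the trajectory.} The first equation in \eqref{adj} is dissipative backward in time, and $u$ is smooth for $t>0$. As in Proposition \ref{P6}(iii), $\phi\in C^1((0,T);H^s)$ for every $s$.

Let $\cO$ be the space of continuous functionals $O(\phi,\beta,q)$ on $C^\infty\times S\times C^\infty$ that are linear in $(\phi,\beta)$, affine in $q$, and vanish along our trajectory for $0<t<T$. For divergence-free $w$, let $\delta_wO$ be the derivative of $O$ in the direction $(w\cdot\na\phi,0,w\cdot\na q)$. We claim that
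\be\label{der}
\delta_w\cO\subset\cO\quad\text{for all smooth divergence-free $w$ of mean zero.}
\ee
Let $O\in\cO$ and write $z=(\rho,\tilde u)+\sigma\xi$. The function $p(t,y)=O(\phi,\beta,\rho+\tilde gy)$ is affine in $y$, so it vanishes identically by \eqref{QV}. We evaluate $\partial_tp=0$ at $y=\xi(t)$, using \eqref{adj} and $\partial_t\rho=-u\cdot\na q-\l q+\Delta\Phi$. Along the trajectory we find
\be\label{Oprime}
\delta_uO(\phi,\beta,q)=O'(\phi,\beta,q),
\ee
where $O'$ is a polynomial functional that does not involve $u$. After substituting $z=(\rho,\tilde u)+\sigma\xi$, this is a polynomial identity in $\xi$ with $C^1$ coefficients. We apply \eqref{QV} in a direction $y$ with $\sigma y=(0,w)$, and obtain $\delta_wO\in\cO$. This proves \eqref{der} for the forced velocity modes.

The fields $w$ with $\delta_w\cO\subset\cO$ form a closed subspace of $C^\infty$. This subspace is stable under Lie brackets, since $[\delta_w,\delta_{w'}]=-\delta_{[w,w']}$. The bracket of $j^\perp e^{ij\cdot x}$ and $k^\perp e^{ik\cdot x}$ is $i(j^\perp\cdot k)(j+k)^\perp e^{i(j+k)\cdot x}$. Thus (L) proves \eqref{der}.

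\emph{Step 3: nonlocality.} Let $w$ be as in \eqref{der}. By \eqref{adj}, $O_w=(\phi,w\cdot\na q)$ belongs to $\cO$. The field $[w,u]$ is divergence-free with mean zero, so $\delta_uO_w=O_{[w,u]}$ vanishes along the trajectory. By \eqref{Oprime},
\[
O_w'=(\l\phi+\beta\cdot\na\Phi,\,w\cdot\na q)+(w\cdot\na\phi,\,\l q-\Delta\Phi)\in\cO.
\]
If $w'$ is another such field, with support disjoint from that of $w$, then
\[
\delta_{w'}O'_w=\big(\l(w'\cdot\na\phi),\,w\cdot\na q\big)+\big(w\cdot\na\phi,\,\l(w'\cdot\na q)\big)\in\cO.
\]
Fix points $x\ne x'$. For a $2\times2$ matrix $M$, let
\[
O^M=\na^\perp q(x)\cdot M\na^\perp\phi(x')+\na^\perp\phi(x)\cdot M\na^\perp q(x').
\]
Take $w=\na^\perp a$ and $w'=\na^\perp a'$, where $a$ and $a'$ approximate the Dirac masses at $x$ and $x'$. Since $w\cdot\na q=-\na\cdot(a\na^\perp q)$, integration by parts against the kernel \eqref{kernel} shows that $O^M\in\cO$ for $M=\na^2\mathsf k(x-x')$. This matrix is nonzero, because $\Delta\mathsf k>0$.

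Now take $w$ as in \eqref{der} that vanishes near $x'$, with $w(x)=0$. Its Jacobian matrix $Dw(x)$ can be any traceless matrix, and $\na^\perp(w\cdot\na h)(x)=-Dw(x)\na^\perp h(x)$ for smooth $h$. Hence $\delta_wO^M=-O^{Dw(x)^{\top}M}$. The linear space $\{M:O^M\in\cO\}$ is therefore stable under left multiplication by traceless matrices, and so by all matrices. Exchanging the roles of $x$ and $x'$ gives the same for right multiplication. A nonzero two-sided ideal contains every matrix, so
\[
\na q(x)\otimes\na\phi(x')+\na\phi(x)\otimes\na q(x')=0.
\]
By continuity this also holds for $x=x'$.

If $q(t)\ne0$, choose $x$ with $\na q(x)\ne0$. Taking $x'=x$ gives $\na\phi(x)=0$. Taking $x'$ arbitrary then gives $\phi(t)=0$. Finally, $q$ cannot vanish on a time interval. Otherwise $t\Delta\Phi+\tilde g\xi(t)$ would be constant there, and \eqref{QV} would give $\tilde g=0$ and then $\Phi=0$, contrary to (U). Thus $\phi$ vanishes at a dense set of times, and $\phi\equiv0$. \qed

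\medskip
Let $\mathcal K_K=\{z\in\cV_b:\|z\|_\cY\le K\}$. This set is compact in $\cH$.

\begin{prop}\label{P11}
There are $z_*\in\cV_b$ and $K_*>0$ such that, for all $K,\eps>0$ and all sufficiently large $t$,
\[
\inf_{z_0\in\mathcal K_K}\PP\big(\|z(t)-z_*\|_\cH<\eps,\ \|z(t)\|_\cY\le K_*\big)>0.
\]
\end{prop}

\pf Let $z$ solve \eqref{abs}, and let $\hat z=z_1+z_2$ solve it with the same $\xi$ up to a residual $h$. By \eqref{Bb} and \eqref{Gard},
\be\label{stab}
\|(z-\hat z)(t)\|_\cH\le\Big(\|(z-\hat z)(0)\|_\cH+\int_0^t\|h\|_\cH\Big)\exp\Big\{C\int_0^t\big(1+\|z_1\|_\cY^4+\|z_2\|_{H^3}^2\big)\Big\}.
\ee
For $z_0,z_0'\in\cY$, write $z_0\leadsto_tz_0'$ if $z(t_i;z_0,\xi_i)\to z_0'$ in $\cH$ for some paths $\xi_i$ and times $t_i\to t$. By \eqref{stab}, such moves can be concatenated, and their times add.

\emph{Step 1: instantaneous moves.} Let $\mathcal G$ be the set of $\se\in\cY$ such that $z_0\leadsto_0z_0+\se$ for all $z_0\in\cY$. It is closed in $\cY$ and stable under addition. It contains each $\sigma y$: apply \eqref{stab} with $\xi=\lambda ty$ and $\hat z=z_0+\sigma\xi$ on $[0,\lambda^{-1}]$, and let $\lambda\to\infty$.

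If $\se$ is smooth and $\RR\se\subset\mathcal G$, then $-B(\se,\se)\in\mathcal G$. To see this, move to $z_0+\lambda\se$, evolve with $\xi=0$ for a time $\lambda^{-2}$, and subtract $\lambda\se$. We compare the middle stage with
\[
\hat z=\big(z_0-\lambda^2tB(\se,\se)\big)+\lambda\se.
\]
Its residual is $O(\lambda)$, and the exponent in \eqref{stab} is bounded if we take $z_2=\lambda\se$. The error is therefore $O(\lambda^{-1})$.

Let $\cN=\{\se:\RR\se\subset\mathcal G\}$. For pure modes $\se,\se'\in\cN$ and $s\in\RR$, we have $-B(s\se+\se',s\se+\se')=-2sB(\se,\se')$. Hence $B(\se,\se')\in\cN$. By Proposition \ref{P9} and closedness, $(0,f)\in\cN$.

\emph{Step 2: removing the body force.} Let $z^0$ be the solution from $z_0$ with $\xi=0$ and with $f$ replaced by $0$. Divide $[0,t]$ into $N$ equal intervals $[t_i,t_{i+1}]$. On each, evolve by \eqref{abs} with $\xi=0$, and then move by $-(t/N)(0,f)$. The function $z^0(s)+(s-t_i)(0,f)$ has residual $O(1/N)$ on $[t_i,t_{i+1}]$. By \eqref{stab} the total error is $O(1/N)$, so $z_0\leadsto_tz^0(t)$.

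\emph{Step 3: relaxation.} Let $z_b=(-\l\Phi,b)$. For $z_0\in\mathcal K_K$, the solution $z^0=(q,u)$ obeys
\[
\tfrac12\tfrac d{dt}\|z^0-z_b\|_\cH^2+\|q+\l\Phi\|^2+\|\na u\|^2=0.
\]
It is bounded in $\cH$, and hence in $\cY$ by Proposition \ref{P6}. Its $\omega$-limit set in $\cH$ is positively invariant, and the distance to $z_b$ is constant there. Solutions in this set thus have $q=-\l\Phi$ and $u=m$. The charge equation gives $m\cdot\na\l\Phi=0$, so $m\in S^\perp$ and $m=b$. Therefore $\|z^0(t)-z_b\|_\cH$ decreases to zero. By Dini's theorem, the convergence is uniform on $\mathcal K_K$.

\emph{Step 4: conclusion.} Let $z_*=z(1;z_b,0)$, and assume $\eps\le1$. Take $t$ large and $z_0\in\mathcal K_K$. By Steps 2 and 3, we can steer $z_0$ close to $z_b$ at a time close to $t-1$, and keep $\xi$ constant afterwards. In this way we get
\[
\|z(s)-z(s-t+1;z_b,0)\|_\cH<\eps,\qquad|\xi(s)-\xi(t-\tfrac12)|<1\qquad\text{for }s\in[t-\tfrac12,t].
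\]
By Proposition \ref{P6}(i), these inequalities imply $\|z(t)\|_\cY\le K_*$, with $K_*$ independent of $K$, $\eps$ and $t$. By \eqref{cont}, they persist on a neighborhood of $(z_0,\xi)$ in $(\mathcal K_K,\|\cdot\|_\cH)\times\Omega_t$. Since $\mathcal K_K$ is compact and the Wiener measure has full support, the proposition follows. \qed

\section{Uniqueness of the Invariant Measure and Exponential Mixing}\label{S6}

For $z_0,z_0'\in\cY$ and $\tau>0$, let $\ell(\xi)=\|J^{\bar z}_{0,\tau}\|$, where $\bar z$ is the midpoint of the two solutions driven by the same path $\xi$. The following coupling is of the type constructed in \cite{KNS,LL}.

\begin{prop}\label{P12}
Given $\tau,K,\eps>0$, there are $r_\eps,C_\eps>0$ with the following property. If $z_0,z_0'\in\mathcal K_K$ and $r=\|z_0'-z_0\|_\cH\le r_\eps$, then there exist a set $\Omega^0\subset\Omega_\tau$ with $\PP(\Omega^0)\ge1-\eps$ and a pair of Brownian motions $W,W'$ such that
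\be\label{couple}
\|z(\tau;z_0',W')-z(\tau;z_0,W)\|_\cH\le r\big(\eps+\ell(W)\mathbf 1_{\{W\notin\Omega^0\}}\big)
\ee
with probability at least $1-C_\eps r$.
\end{prop}

\pf By compactness, it suffices to treat $z_0,z_0'$ in a small $\cH$-neighborhood of a given $\hat z_0\in\mathcal K_K$. Choose a compact set $\Omega^0\subset\Omega^*_\tau$ of measure at least $1-\eps$. For $\xi\in\Omega^0$ and $z=z(\cdot\,;\hat z_0,\xi)$, the operator $J^z_{0,\tau}$ is compact, and $\mathcal M^z$ has dense range in $\cH_0$. Hence there is a bounded finite rank operator $a:\cH_0\to L^2(0,\tau;\RR^n)$ with $\|J^z_{0,\tau}+\mathcal M^za\|<\eps/4$ on $\cH_0$.

By (C), we can cover $\Omega^0$ by finitely many open balls with centers $\xi_i$ and radii $\varrho_i$, with associated operators $a_i$, such that
\[
\|J^{\bar z}_{0,\tau}+\mathcal M^{\bar z}a_i\|<\eps/2\quad\text{on }\cH_0
\]
whenever both initial data are close to $\hat z_0$ and both paths are within $3\varrho_i$ of $\xi_i$. Choose Lipschitz functions $\chi_i\ge0$, supported within $2\varrho_i$ of $\xi_i$, with $\sum\chi_i\le1$ everywhere and $\sum\chi_i=1$ on $\Omega^0$. With $\zeta_0=z_0'-z_0\in\cH_0$, define
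\[
\Psi(\xi)=\xi+\sum_i\chi_i(\xi)\int_0^\cdot a_i\zeta_0\,dt.
\]
By \eqref{secant},
\[
z(\tau;z_0',\Psi(\xi))-z(\tau;z_0,\xi)=\sum_i\chi_i\big(J^{\bar z}_{0,\tau}+\mathcal M^{\bar z}a_i\big)\zeta_0+\Big(1-\sum_i\chi_i\Big)J^{\bar z}_{0,\tau}\zeta_0,
\]
where $\bar z$ is the midpoint of these two solutions. The map $\Psi$ moves paths by $O(r)$ and is the identity outside a bounded set. For small $r$, (C) therefore gives $\|J^{\bar z}_{0,\tau}\|\le\ell(\xi)+\eps/2$. Thus \eqref{couple} holds with $\Psi(W)$ in place of $W'$.

It remains to compare the law of $\Psi(W)$ with $\PP$. Let $h_1,\dots,h_N$ be an orthonormal basis of the sum of the ranges of the $a_i$. Write $W=\sum_jX_j\int_0^\cdot h_j+W^\perp$, where $X$ is a standard Gaussian vector independent of $W^\perp$. For fixed $W^\perp$, the map $\Psi$ acts as $X\mapsto X+\psi(X)$, where $\|\psi\|_{L^\infty}+\|\na\psi\|_{L^\infty}\le C_\eps r$. For small $r$ this is a bi-Lipschitz bijection of $\RR^N$. By a change of variables, the total variation distance between the two laws is at most
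\[
\E\big|\det(I+\na\psi(X))\,e^{-X\cdot\psi(X)-|\psi(X)|^2/2}-1\big|\le C_\eps r.
\]
A maximal coupling gives a Brownian motion $W'$ with $\PP(W'\ne\Psi(W))\le C_\eps r$. \qed

\begin{thm}\label{T2}
Let the coefficients in \eqref{ass} be smooth, and assume (Q) or (U). For each $b\in S^\perp$, the semigroup $P_t$ has exactly one invariant probability measure $\mu_b$ on $\cV_b$. For every $\eta>0$ there are $c,C>0$ such that
\be\label{mix}
\Big|P_tF(z_0)-\int F\,d\mu_b\Big|\le Ce^{-ct}e^{\eta\|z_0\|^2}\big(\sup|F|+\operatorname{Lip}F\big)
\ee
for all $t\ge0$, all $z_0\in\cV_b$, and all bounded Lipschitz functions $F$ on $\cV$.

The invariant probability measures on $\cV$ are exactly the mixtures of the $\mu_b$. In particular, there is only one if and only if the Fourier support of $\Phi$ spans $\RR^2$.
\end{thm}

\pf \emph{Step 1: the weight.} Apply Proposition \ref{P4} with $Z=Z_1$, and let $T,\delta,\eta_0,\cE$ be as given there. By Proposition \ref{P6}(i) and the Gaussian tail of $\|W\|_\infty$, there is $\eps_0>0$ such that $\E\|z(T)\|_\cY^{2\eps_0}\le Ce^{\eta_0\cE(0)/2}$. On $\cY\cap\cV_b$, define
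\[
V=e^{\eta_0\cE/2}+\|z\|_\cY^{\eps_0},\qquad\cW(z,z')=\sqrt{V(z)V(z')}\ge1.
\]
Let $\gamma_0=\eta_0\delta/4$. By \eqref{Lyap}, the Cauchy-Schwarz inequality and the Markov property,
\be\label{Vb}
\begin{gathered}
\E V(z(kT))\le Ce^{-ck}V(z_0)+C_0,\qquad\E V(z(kT))^2\le CV(z_0)^2,\\
\E\big[e^{\gamma_0\Gamma_{kT}}V(z(kT))\big]\le C^kV(z_0)
\end{gathered}
\ee
for $k\ge1$. For two solutions, write $\cW_t=\cW(z(t),z'(t))$. For $a>0$ we have
\[
\sqrt{(aV(z)+C_0)(aV(z')+C_0)}\le\sqrt{a^2+2aC_0}\;\cW(z,z')+C_0.
\]
Hence we can fix a multiple $\tau$ of $T$ such that, under any coupling,
\be\label{W1}
\E\cW_{k\tau}\le\tfrac18\cW_0+C_0\qquad\text{for all }k\ge1.
\ee
By Propositions \ref{P7} and \ref{P8}, $\log\ell\le C(\Gamma_\tau+\Gamma_\tau')$, where $\Gamma'_\tau$ refers to $z'$. Suppose the two solutions have the same noise. The last bound in \eqref{Vb} then gives $\E[\ell^{\alpha_0}\cW_\tau]\le C\cW_0$ for some $\alpha_0>0$. Since $\ell^\alpha\le1+(\alpha/\alpha_0)\ell^{\alpha_0}$ for $\alpha\le\alpha_0$, we can fix $0<\alpha\le\frac14\min\{1,\alpha_0,\eps_0\}$ such that
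\be\label{W2}
\E[\ell^\alpha\cW_\tau]\le\tfrac14\cW_0+C_0.
\ee

\emph{Step 2: nearby points.} For $\lambda\ge1$, let
\[
d(z,z')=\min\{1,\ \lambda\|z-z'\|_\cH^\alpha\,\cW(z,z')\},\qquad d_t=d(z(t),z'(t)).
\]
We claim that, if $\lambda$ is large, every pair with $d_0<1$ has a coupling with $\E d_\tau\le\frac12d_0$.

If $\cW_0>4C_0$, we use the same noise, and the claim follows from \eqref{secant} and \eqref{W2}. If $\cW_0\le4C_0$, both initial data lie in a fixed set $\mathcal K_K$. Moreover, $\E\ell^{4\alpha}\le C$, and $\E\cW_\tau^2\le C$ under any coupling. The distance $r=\|z_0-z_0'\|_\cH$ satisfies $r\le r^\alpha\le d_0/\lambda$. If $\lambda\ge1/r_\eps$, Proposition \ref{P12} and H\"older's inequality give
\[
\E d_\tau\le C_\eps r+\lambda r^\alpha\,\E\big[(\eps^\alpha+\ell^\alpha\mathbf 1_{\{W\notin\Omega^0\}})\cW_\tau\big]\le\big(C_\eps\lambda^{-1}+C\eps^\alpha+C\eps^{\frac14}\big)d_0.
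\]
We choose $\eps$ small and then $\lambda$ large, and the claim follows.

The function $d$ is continuous on the square of the Polish space $\cY\cap\cV_b$, so optimal couplings can be selected measurably and composed. When $d_0=1$, the bound $\E d_\tau\le d_0$ is trivial. The claim therefore holds at every positive multiple of $\tau$.

\emph{Step 3: contraction.} The function $V$ is bounded on $\mathcal K_{K_*}$. Apply Proposition \ref{P11}, with $\eps$ small, to two independent solutions. We obtain a multiple $\tau_1$ of $\tau$ and $p>0$ such that $\E d_{\tau_1}\le1-p$ whenever $\cW_0\le4C_0$.

Following \cite{HMS}, let $\tilde d=\sqrt{d(1+\gamma\cW)}$. By the Cauchy-Schwarz inequality and \eqref{W1}, every pair has a coupling with $(\E\tilde d_{\tau_1})^2\le\varkappa\,\tilde d_0^{\,2}$, where
\[
\varkappa=\begin{cases}
\frac12(1+\gamma C_0)&\text{if }d_0<1,\\
(1-p)(1+\gamma C_0)&\text{if }d_0=1,\ \cW_0\le4C_0,\\
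(1+\frac\gamma2)/(1+\gamma)&\text{if }d_0=1,\ \cW_0>4C_0.
\end{cases}
\]
For small $\gamma>0$, all three numbers are less than one.

Let $\sup|F|+\operatorname{Lip}F\le1$. The interpolation inequality $\|\zeta\|_\cV\le C\|\zeta\|_\cH^{1/3}\|\zeta\|_\cY^{2/3}$ and the choice of $\alpha$ give
\[
|F(z)-F(z')|\le2\min\{1,\|z-z'\|_\cV^{3\alpha}\}\le Cd(z,z')\le C\tilde d(z,z').
\]
Iterating the contraction, we obtain
\be\label{skel}
|P_{k\tau_1}F(z)-P_{k\tau_1}F(z')|\le Ce^{-ck}\big(V(z)V(z')\big)^{\frac14},\qquad z,z'\in\cY\cap\cV_b.
\ee

\emph{Step 4: general initial data.} Let $z_0\in\cV_b$ and $a>0$. We claim that
\be\label{tail}
\PP\big(\log V(z(s))>as\big)\le C_ae^{-c_as}e^{C\|z_0\|^2}\qquad\text{for }s\ge2.
\ee
Indeed, $\log V\le C\big(|m|^2+\log(2+\|z\|_\cY)+Z_1\big)$. The first term is controlled by \eqref{Gauss}. The second is controlled by Proposition \ref{P6}(i) on $[s-1,s]$ together with \eqref{Gauss}. For the third, \eqref{Zb} gives $Z_1(s)\le e^{-c(s-1)}Z_1(1)+\Xi$. By Propositions \ref{P6}(i) and \ref{P8}, a small positive moment of $Z_1(1)$ is at most $Ce^{C\|z_0\|^2}$. Chebyshev's inequality now gives \eqref{tail}.

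For large $t$, write $t=s+k\tau_1$ with $k=\lfloor t/(2\tau_1)\rfloor$. We combine \eqref{skel} with \eqref{tail} for a small $a$, and get
\[
|P_tF(z_0)-P_tF(z_0')|\le Ce^{-ct}e^{C\|z_0\|^2+C\|z_0'\|^2},\qquad z_0,z_0'\in\cV_b.
\]
The left side is at most $2$. The bound therefore extends to all $t\ge0$, and its right side may be replaced by twice any power of it with exponent in $(0,1)$. We take this exponent small and integrate in $z_0'$ against any invariant probability measure on $\cV_b$. By Theorem \ref{T1}, such a measure exists and has a Gaussian moment. This proves \eqref{mix} for every such measure, and hence also uniqueness.

Finally, let $\mu$ be invariant on $\cV$, and let $b(z)$ be the projection of $m$ on $S^\perp$. By dominated convergence,
\[
\int F\,d\mu=\lim_{t\to\infty}\int P_tF\,d\mu=\int\Big(\int F\,d\mu_{b(z)}\Big)d\mu(z).
\]
Thus $\mu$ is a mixture of the $\mu_b$. Conversely, every such mixture is invariant. \qed

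\begin{rem}
Theorem \ref{T2} is proved only for smooth coefficients, and the rate $c$ is not explicit. We do not claim that the sets of modes in (Q) and (U) are minimal.
\end{rem}

\end{document}
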